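# The extension algebra of the simple cohomological Mackey functor of a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract :** Let $k$ be a field of characteristic $p$. We determine the finite groups $G$ for which the algebra of self extensions of the simple cohomological Mackey functor $S_1^G$ is finitely generated, and show that it is then finitely presented. We give explicit presentations for all abelian $p$-groups and for all 2-groups with central involutions. We also find the exact exponential growth rate of this algebra for every $G$.

**Keywords :** Cohomological Mackey functor, extension algebra, finite generation, growth.

## 1. Introduction

Fix a field $k$ of characteristic $p>0$ and a finite group $G$ of order divisible by $p$. The category $\mathsf M^c_k(G)$ of cohomological Mackey functors is a category of functors on permutation modules (Yoshida [Y]), and also the module category of a finite dimensional algebra (Thévenaz–Webb [TW]). It contains a simple functor $S=S_1^G$, whose value at a subgroup $H$ is $k$ if $p\nmid|H|$ and $0$ otherwise. The algebra
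$$\mathcal E_G=\mathrm{Ext}^*_{\mathsf M^c_k(G)}(S,S)$$
is a counterpart of $H^*(G)=H^*(G,k)$. One may therefore ask for analogues of the Evens–Venkov theorem on finite generation [E] and of Quillen's theorem on growth [Q].

Bouc [B] characterized the groups for which all finitely generated cohomological Mackey functors have polynomial growth, and presented $\mathcal E_G$ for elementary abelian 2-groups. Bouc and Stancu [BS] presented it for elementary abelian $p$-groups with $p$ odd. Later work on this category treats its tensor triangular geometry [BG] and its representation type [GM]. Apart from the groups of small rank studied in [B], we know of no other computation of $\mathcal E_G$.

Our main result says exactly how far the existence of a finite presentation extends.

**1.1. Theorem :** *Let $P$ be a Sylow $p$-subgroup of $G$, let $E\le P$ be elementary abelian of maximal rank $r$, and let $W=N_G(E)/C_G(E)$. Then $\mathcal E_G$ is finitely generated if and only if one of the following holds:*

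- *(a) $W=1$;*
- *(b) $P$ is cyclic;*
- *(c) $p=2$ and the involutions of $P$ generate a dihedral group (order 4 allowed);*
- *(d) $p=3$, $P\cong C_3\times C_3$ and $W=\{\pm1\}$.*

*In these cases $\mathcal E_G$ is finitely presented.*

For example, finite generation fails for both nonabelian groups of order $p^3$ when $p$ is odd. When $p=2$ it fails for $A_4\times C_2$ and for the central product $D_8\circ C_4$.

Next we extend the presentations of [B] and [BS]. Brackets denote graded commutators. Let $E$ be elementary abelian and $E^*=\mathrm{Hom}(E,\mathbb F_p)$. We use symbols $\gamma_x$ of degree 2 and $\delta_x$ of degree 3, for $x\in E\setminus\{0\}$, with $\gamma_{\lambda x}=\gamma_x$ and $\delta_{\lambda x}=\lambda^{-1}\delta_x$ for $\lambda\in\mathbb F_p^\times$. We also write $\gamma_X$ for $\gamma_x$ when $X=\langle x\rangle$. For $F\le E$ and $\varphi,\psi\in E^*$, put
$$\gamma_F=\sum_{\langle x\rangle\le F}\gamma_x,\qquad \delta_{F,\varphi}=\sum_{\langle x\rangle\le F}\varphi(x)\delta_x,\qquad c_{\varphi\psi}(x)=[s_{\varphi\psi}+\psi(x)s_{\varphi\varphi},\gamma_x].$$
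Here $s_{\varphi\psi}=0$ if $p\ge5$, and $s_{\varphi\psi}=\sum_{\langle x\rangle\le E}\varphi(x)\psi(x)\gamma_x$ if $p=3$. The sums run over subgroups of order $p$.

**1.2. Theorem :** *Let $p$ be odd, let $G$ be an abelian $p$-group, and let $E=\Omega_1(G)$ have rank $r$. Then $\mathcal E_G$ is presented by generators $\tau_\varphi$ of degree 1, depending linearly on $\varphi\in\mathrm{Hom}(G,\mathbb F_p)$, together with the $\gamma_x$ and $\delta_x$, subject to*

- *(R1) $\tau_\varphi^2=-s_{\varphi\varphi}$;*
- *(R2) $[\tau_\varphi,\gamma_x]=\varphi(x)\delta_x$;*
- *(R3) $[\tau_\psi,\delta_x]=c_{\varphi\psi}(x)$, for $\varphi\in E^*$ with $\varphi(x)=1$;*
- *(R4) $\delta_{E,\varphi}=0$, for $\varphi\in E^*$;*

*and, for $F\le E$ of order $p^2$, $x\in F\setminus\{0\}$ and $\varphi,\psi\in E^*$,*

- *(R5) $[\gamma_x,\gamma_F]=0$;*
- *(R6) $\varphi(x)[\delta_x,\gamma_F]+[\gamma_x,\delta_{F,\varphi}]=0$;*
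- *(R7) $[\delta_x,\delta_{F,\varphi}]+\sum_{y\in F,\ \varphi(y)=1}[\gamma_x,c_{\varphi\psi}(y)]=0$, if $\varphi(x)=0$ and $\psi(x)=1$.*

*Its Poincaré series is $\prod_{i=0}^{r-1}(1-t-(p^i-1)t^2)^{-1}$.*

When $E$ is central in $G$, let $q_\varphi\in H^2(G/E)$ be the image of the extension class under $\varphi\in E^*$.

**1.3. Theorem :** *Let $p=2$, and let $G$ be a 2-group in which $E=\Omega_1(G)$ is central. Then $\mathcal E_G$ is the quotient of the free associative $H^*(G/E)$-algebra on the $\gamma_x$ by the relations*
$$\sum_{\varphi(x)=1}\gamma_x=q_\varphi\quad(\varphi\in E^*),\qquad[\gamma_x,\gamma_F]=0\quad(x\in F\le E,\ |F|=4).$$
*As a graded $H^*(G/E)$-module, it is isomorphic to $H^*(G/E)\otimes\mathcal E_E$.*

The analogue of Quillen's theorem holds whether or not $\mathcal E_G$ is finitely generated. Call an integer $r$ *large* if $p$ is odd and $r\ge2$, or if $p=2$ and $r\ge3$. Put
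$$\omega_r=\tfrac12\big(1+\sqrt{4p^{r-1}-3}\big)\quad(p\text{ odd}),\qquad\omega_r=\sqrt{2^{r-1}-1}\quad(p=2).$$

**1.4. Theorem :** *Suppose that the $p$-rank $r$ of $G$ is large. There are constants $c,C>0$ such that $\dim\mathcal E_G^n\le C\omega_r^n$ for all $n$, and $\dim\mathcal E_G^n\ge c\,\omega_r^n$ for all sufficiently big even $n$.*

The parity condition is needed: $\mathcal E_G$ vanishes in odd degrees when $G=E\rtimes\{\pm1\}$ with $p$ odd, and when $G=E$ with $p=2$. Corollary 6.6 deduces the exact growth rate in the exponential case of Bouc's theorem.

Two questions remain open here. For odd $p$ and nonabelian $G$ in case (a), we describe $\mathcal E_G$ additively but do not list its relations. We also do not know whether the Poincaré series is always rational.

Section 2 sets up a reduction to elementary abelian subgroups, in the spirit of [Q]. Section 3 recalls the results of [B] and [BS] and isolates a subalgebra $U$ of $\mathcal E_E$. Section 4 treats groups whose elements of order $p$ are central, and Section 5 proves Theorems 1.2 and 1.3. Section 6 obtains infinite generation and growth from a free quotient of $U$. Its model is the theorem of Dicks–Formanek [DF] and Kharchenko [K] that the invariants of a finite linear group in a free algebra are finitely generated only for scalar actions. Section 7 handles 2-rank two, and Section 8 completes the proof of Theorem 1.1.

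## 2. Reduction to elementary abelian subgroups

**2.1.** We view objects $M$ of $\mathsf M^c_k(G)$ as contravariant $k$-linear functors on finitely generated permutation $kG$-modules. For such a module $Y$, Dress's construction is $(M\otimes Y)(Y')=M(Y'\otimes Y^*)$. It is functorial in $Y$, exact in $M$, and preserves projectives. Moreover $M\otimes k[G/H]\cong\mathrm{Ind}_H^G\mathrm{Res}_H^GM$.

Let $L$ be a chain complex of finitely generated permutation modules in nonnegative degrees. Put $\mathcal E^n_G(L)=\mathrm{Hom}(S\otimes L,S[n])$, computed in the derived category. If $L\to k$ is an augmentation, $\tilde L$ denotes its cone.

We have $\mathcal E_G(k[G/H])=\mathcal E_H$. So $H\mapsto\mathcal E_H$ is a cohomological Mackey functor. Its restrictions are algebra maps, and $\mathrm{tr}(\mathrm{res}(u)v)=u\,\mathrm{tr}(v)$. As in group cohomology, it follows that $\mathcal E_G$ is the algebra of stable elements of $\mathcal E_P$, and is a direct summand of $\mathcal E_P$ as an $\mathcal E_G$-module.

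**2.2. Lemma :**

1. *Let $H$ be a $p$-group which is not elementary abelian. There is an augmented complex $L_H$ such that $S\otimes L_H\to S$ is a quasi-isomorphism, whose terms have polynomially bounded dimension and are sums of modules $k[H/K]$ with $K<H$.*
2. *If a complex $L$ of permutation $kG$-modules is contractible over every elementary abelian $p$-subgroup, then $S\otimes L$ is acyclic.*

**Proof :** 1. For each maximal subgroup $K$ of $H$, take the augmented periodic free resolution of $k$ over $H/K$. It is contractible over $K$. Define $\tilde L_H$ as the tensor product of these complexes. It is contractible over every proper subgroup. All its point stabilizers contain $\Phi(H)\ne1$, so $(S\otimes\tilde L_H)(H)=0$. Hence $S\otimes\tilde L_H$ is acyclic.

2. For a cohomological functor $M$, the value $M(H)$ is a natural direct summand of the value at a Sylow $p$-subgroup of $H$. So we may assume that $G$ is a $p$-group, not elementary abelian. Then $S\otimes L\simeq S\otimes L_G\otimes L$. The latter is filtered by sums of shifts of complexes $\mathrm{Ind}_K^G(S\otimes\mathrm{Res}_K^GL)$ with $K<G$. These are acyclic by induction. ∎

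**2.3.** Let $N\trianglelefteq G$ and $Q=G/N$, and let $L(Q)$ be the bar resolution of $k$ over $kQ$. Choose a projective resolution $\mathcal P\to S$. The endomorphism complex $\mathcal B=\mathrm{End}_N(\mathcal P)$ of its restriction to $N$ is a differential graded algebra with a $Q$-action and with cohomology $\mathcal E_N$.

By adjunction, $\mathcal E_G(L(Q))$ is the cohomology $H^*(Q,\mathcal B)$ of $\mathrm{Hom}_Q(L(Q),\mathcal B)$, which is an algebra under cup product. The map $\mathrm{End}_G(\mathcal P)\to\mathcal B^Q$ induces an algebra map
$$\theta:\mathcal E_G\to H^*(Q,\mathcal B)=\mathcal E_G(L(Q)).$$
By Lemma 2.2, *$\theta$ is an isomorphism if $N$ contains all elements of order $p$*. Filtering by the degree in $L(Q)$ gives a multiplicative first quadrant spectral sequence
$$E_2^{i,j}=H^i(Q,\mathcal E_N^j)\Rightarrow H^{i+j}(Q,\mathcal B),$$
whose edge map is restriction to $N$. The unit of $\mathcal B$ gives an algebra map $H^*(Q)\to H^*(Q,\mathcal B)$.

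**2.4. Lemma :**

1. *The image of $H^*(Q)$ is graded central. If $q\in\mathrm{Hom}_Q(L(Q),k)$ is a 2-cocycle and $u$ is a cocycle with values in $\mathcal B$, then $qu-uq$ is the coboundary of a cochain vanishing on $L(Q)_0$.*
2. *(Leray–Hirsch.) Homogeneous elements of $H^*(Q,\mathcal B)$ which restrict to a basis of $\mathcal E_N$ form a basis over $H^*(Q)$.*

**Proof :** For a cocycle $q$ of degree $m$, the products $qu$ and $uq$ are, up to the Koszul sign, the composites of $u$ with two chain maps $L(Q)\to L(Q)[m]$ lifting $q$. These maps are homotopic. When $m=2$ a homotopy lowers degrees by one, so it kills $L(Q)_0$. In Assertion 2, the term $E_2=H^*(Q)\otimes\mathcal E_N$ consists of permanent cycles. ∎

## 3. Elementary abelian groups

**3.1.** Let $G$ be a $p$-group. We recall some facts from [TW] and [B]. The simple functors are the $S_K$, with value $k$ at the conjugates of $K$ and $0$ elsewhere, and $S_K$ is induced from $N_G(K)$.

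For $N\trianglelefteq G$, the functor $\rho$ defined by $(\rho M)(K/N)=M(K)$ has an exact left adjoint $\iota$, with $(\iota M)(K)=M(KN/N)$. We have $\rho\iota=\mathrm{Id}$ and $\mathrm{Ext}_G^*(\iota M,M')=\mathrm{Ext}^*_{G/N}(M,\rho M')$.

If $N=X$ is central of order $p$, then $\iota S$ has value $k$ at $1$ and at $X$, and the restriction between them is the identity. This functor and its dual define classes $b_X\in\mathrm{Ext}^1(S_X,S)$ and $a_X\in\mathrm{Ext}^1(S,S_X)$. One puts $\gamma_X=b_Xa_X\in\mathcal E_G^2$. Since $\rho S=0$, the map $u\mapsto ub_X$ is an isomorphism $\mathcal E_G^n\to\mathrm{Ext}^{n+1}(S_X,S)$.

If all traces from $1$ to nontrivial subgroups vanish on a $kG$-module $V$, there is a functor $\hat V$ with value $V$ at $1$ and $0$ elsewhere [BS, Section 4]. For odd $p$, this turns $\varphi\in H^1(G,\mathbb F_p)$ into a class $\tau_\varphi\in\mathcal E_G^1$.

**3.2. Theorem** ([B, Theorems 1.2 and 1.3], [BS, Theorems 1.1 and 1.2, Proposition 1.4]) **:** *Let $E$ be elementary abelian of rank $r$. Below, $F$ runs over its subgroups of order $p^2$.*

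1. *If $p=2$, then $\mathcal E_E$ is presented by the $\gamma_X$, subject to $\sum_{\varphi(X)\ne0}\gamma_X=0$ and to $[\gamma_X,\gamma_F]=0$ for $X<F$. Its Poincaré series is $\prod_{i=1}^{r-1}(1-(2^i-1)t^2)^{-1}$.*
2. *If $p$ is odd, then $\mathcal E_E$ is presented by the $\tau_\varphi$, linear in $\varphi$, and the $\gamma_X$, subject to*
$$\tau_\varphi^2=-s_{\varphi\varphi},\qquad\Big[\tau_\varphi,\sum_{\varphi(X)\ne0}\gamma_X\Big]=0,$$
$$[\tau_\varphi,\gamma_X]=0\ \text{ if }\varphi(X)=0,\qquad[\gamma_X,\gamma_F]=0\ \text{ if }X<F.$$
*Its Poincaré series is $\prod_{i=0}^{r-1}(1-t-(p^i-1)t^2)^{-1}$.*
3. *Restriction from $\mathcal E_E$ to any subgroup is surjective.*

**3.3.** For odd $p$, the third relation shows that (R2) defines elements $\delta_x\in\mathcal E_E^3$. Let $U$ be the subalgebra generated by the $\gamma_x$ and $\delta_x$. Given a basis $\varphi_1,\dots,\varphi_r$ of $E^*$, write $\tau_i=\tau_{\varphi_i}$, and write $\tau_I$ for the ordered product over $I\subseteq\{1,\dots,r\}$. For $p=2$, put $U=\mathcal E_E$ and ignore all mention of $\tau$ and $\delta$.

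**3.4. Proposition :** *Let $p$ be odd. Relations (R1)–(R7) hold in $\mathcal E_E$, and $\mathcal E_E=\bigoplus_I\tau_IU$ is a free right $U$-module. The algebra $U$ is presented by (R4)–(R7), and its Poincaré series is*
$$P_U(t)=\prod_{i=0}^{r-1}\big(1-p^it^2-(p^i-1)t^3\big)^{-1}.$$

**Proof :** Relations (R1), (R2), (R4) and (R5) restate Theorem 3.2. Put $D_\varphi=[\tau_\varphi,-]$. Polarizing (R1) gives $[\tau_\varphi,\tau_\psi]=-2s_{\varphi\psi}$. If $\varphi(x)=1$, then
$$D_\psi\delta_x=D_\psi D_\varphi\gamma_x=-2[s_{\varphi\psi},\gamma_x]-\psi(x)D_\varphi^2\gamma_x=c_{\varphi\psi}(x),$$
which is (R3). Applying $D_\varphi$ to (R5) gives (R6). Applying $D_\psi$ to (R6) with $\varphi(x)=0$ gives (R7).

Let $U^\flat$ be the algebra presented by (R4)–(R7). We claim that its Poincaré series is at most $P_U$, coefficient by coefficient. Filtering by the number of factors $\delta$, we may replace $c_{\varphi\psi}$ by $0$.

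Choose a maximal flag $(E_i)$ in $E$. As in [BS], say that $x$ has *position* $i$ if $x\in E_i\setminus E_{i-1}$. There are $p^{i-1}$ subgroups of order $p$ in position $i$. Let $U_{>i}$ be the subalgebra generated by the generators of position greater than $i$.

Suppose that $y$ has position $i$ and $x$ has position $j>i$. All subgroups of order $p$ of $F=\langle x,y\rangle$ except $\langle y\rangle$ have position $j$. Consider (R5), then (R6) with $(\varphi(x),\varphi(y))=(0,1)$ and $(1,0)$, then (R7). These express
$$[\gamma_x,\gamma_y],\quad[\gamma_x,\delta_y],\quad[\delta_x,\gamma_y],\quad[\delta_x,\delta_y]$$
through generators of position $j$. Hence bracketing with a generator of position $i$ preserves $U_{>i}$.

Now take $\varphi$ vanishing on $E_{i-1}$ but not on $E_i$. Then (R4) expresses one $\delta$ of position $i$ through the others and through $U_{>i}$. So $U_{>i-1}$ is spanned, as a right $U_{>i}$-module, by words in $p^{i-1}$ letters $\gamma$ and $p^{i-1}-1$ letters $\delta$. The claim follows.

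By (R1)–(R3), the map $\bigoplus_I\tau_I\otimes U^\flat\to\mathcal E_E$ is onto. By Theorem 3.2, the target has Poincaré series $(1+t)^rP_U$. So this map is bijective. ∎

## 4. Groups whose elements of order $p$ are central

**4.1. Hypothesis :** *In Sections 4 and 5, $E$ is a central elementary abelian $p$-subgroup of $G$, of rank $r$, containing all elements of order $p$. We put $Q=G/E$.*

By 2.3, $\mathcal E_G=H^*(Q,\mathcal B)$. For odd $p$, write $q_i=q_{\varphi_i}$, and let $\mathcal C_i$ be the cone of $q_i:k[-2]\to k$ in the derived category of $kQ$. Put
$$\mathcal K=H^*(Q,\mathcal C_1\otimes\dots\otimes\mathcal C_r)\quad(p\text{ odd}),\qquad\mathcal K=H^*(Q)\quad(p=2).$$
By [E], $\mathcal K$ is a finitely generated $H^*(Q)$-module.

**4.2. Proposition :**

1. *The image of $\mathrm{res}^G_E$ contains $U$.*
2. *There is an isomorphism of graded $H^*(Q)$-modules $\mathcal E_G\cong\mathcal K\otimes U$. In particular, the Poincaré series of $\mathcal E_G$ is rational.*
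3. *The algebra $\mathcal E_G$ is finitely presented.*

**Proof :** The class $\gamma_X$ exists in $\mathcal E_P$, and the Mackey formula gives $\mathrm{res}^G_E\mathrm{tr}_P^G\gamma_X=|G:P|\gamma_X$. For $p=2$, this proves Assertion 1, and Assertion 2 follows from Lemma 2.4.

Let $p$ be odd. The complex $\mathcal B/k$ has cohomology only in positive degrees, so $H^1(Q,\mathcal B/k)=\mathcal E_E^1$. Thus $\tau_\varphi$ extends to a cochain $h_\varphi$ whose coboundary $q$ has values in $k$.

The class of $q$ is $\pm q_\varphi$. Indeed, the $Q$-equivariant map
$$\mathcal B\simeq\mathrm{Hom}_E(\mathcal P,S)\to\mathrm{Hom}_E(\mathcal P\otimes L(G),S)\simeq\mathrm{Hom}_{kE}(L(G),k)$$
sends $\tau_\varphi$ to $\varphi$. It compares our spectral sequence with that of Lyndon–Hochschild–Serre, where $\varphi$ transgresses to $\pm q_\varphi$.

For a cocycle $u$, we have $d[h_\varphi,u]=qu-uq$. By Lemma 2.4, we can correct $[h_\varphi,u]$ to a cocycle without changing its value on $L(Q)_0$. Hence the image of $\mathrm{res}_E^G$ is stable under $[\tau_\varphi,-]$. It therefore contains the $\delta_x$, which proves Assertion 1.

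In the derived category of $kQ$, the cochain $h_{\varphi_i}$ and the unit define a morphism $\mathcal C_i\to\mathcal B$ with image $k\oplus k\tau_i$ in cohomology. Cocycles lifting a basis of $U$ define a morphism $U\to\mathcal B$, where $U$ has trivial action and zero differential. Multiplying in $\mathcal B$ gives
$$\mathcal C_1\otimes\dots\otimes\mathcal C_r\otimes U\to\mathcal B.$$
This is a quasi-isomorphism by Proposition 3.4, and Assertion 2 follows.

This quasi-isomorphism also identifies the two spectral sequences. On $E_2$, the identification is linear for the actions of $H^*(Q)$ and of $U$. So, for any $p$, we have $E_\infty\cong\mathcal K_\infty\otimes U$ with $\mathcal K_\infty$ a finitely generated $H^*(Q)$-module. Thus $E_\infty$ is a finitely presented right module over the finitely presented algebra $H^*(Q)\otimes U$.

It follows that $E_\infty$ is a finitely presented algebra: adjoin the module generators, and impose the module relations and the rules for multiplying these generators on the left by all generators. Finally, $E_\infty$ is the associated graded algebra of $\mathcal E_G$ for a filtration which is finite in each degree. So $\mathcal E_G$ is finitely presented. ∎

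**4.3. Corollary :** *If $p$ is odd, $r=2$ and $G\neq E$ is a $p$-group, then $\mathrm{res}^G_E(\mathcal E_G)\subseteq U+\tau_1U$ for a suitable basis of $E^*$.*

**Proof :** The extension does not split, since $E=\Omega_1(G)$. So we can choose the basis with $q_2\notin kq_1$. For $u=u_0+\tau_1u_1+\tau_2u_2+\tau_1\tau_2u_3$ with $u_i\in U$, we have
$$\pm d_2u=q_1\otimes(u_1+\tau_2u_3)+q_2\otimes(u_2-\tau_1u_3).$$
If $u$ is restricted from $G$, this vanishes, so $u_2=u_3=0$. ∎

## 5. Two presentations

**5.1. Proof of Theorem 1.2 :** Write $G=\prod_{i=1}^r\langle g_i\rangle$, where $g_i$ has order greater than $p$ exactly for $i\le m$. For a basis of $E^*$ adapted to this decomposition,
$$H^*(Q)=\Lambda(e_1,\dots,e_m)\otimes k[q_1,\dots,q_m],\qquad e_i(g_j)=\delta_{ij},$$
and $q_i=0$ for $i>m$. Hence $\mathcal K$ has Poincaré series $(1+t)^r$, and $\mathcal E_G$ has Poincaré series $(1+t)^rP_U$.

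We first split off the graded central classes $e_i$. An element $g\in G$ acts on every functor by a natural automorphism $c_g$, which is trivial on $S$. So $c_g-1$ is a central element of $\mathrm{End}_G(\mathcal P)$ of the form $d\eta$, with $\eta$ of degree $-1$. Then $[\eta,-]$ induces a derivation $\partial_g$ of $\mathcal E_G$ of degree $-1$. The element $\eta^2$ is a cocycle of degree $-2$, hence a coboundary, so $\partial_g^2=0$.

Let $V_\varphi$ be the two-dimensional module defining $\tau_\varphi$. Lift $\mathcal P_0\to S$ to $f:\mathcal P_0\to\hat V_\varphi$. Then $fd$ represents $\tau_\varphi$ up to sign, and $fd\eta=(c_g-1)f$. So, after normalizing the sign, $\partial_g\tau_\varphi=\varphi(g)$.

In particular $\partial_{g_j}e_i=\delta_{ij}$. With $\partial=\partial_{g_1}$, the identity $u=\partial(e_1u)+e_1\partial u$ shows that $\mathcal E_G=\Lambda(e_1)\otimes\ker\partial$ as algebras, and that $\ker\partial\cong\mathcal E_G/(e_1)$. The other $\partial_{g_j}$ pass to this quotient. By induction,
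$$\mathcal E_G\cong\Lambda(e_1,\dots,e_m)\otimes\mathcal E_G/(e_1,\dots,e_m).$$

Restriction to $E$ kills the $e_i$. Its image contains the subalgebra $U'=\bigoplus_{I\subseteq\{m+1,\dots,r\}}\tau_IU$. Comparing Poincaré series gives
$$\mathcal E_G\cong\Lambda(e_1,\dots,e_m)\otimes U'.$$
The algebra presented in Theorem 1.2 maps onto this one, by Proposition 3.4. By (R1)–(R3), it is spanned by $2^r$ monomials in the $\tau$'s times a quotient of $U^\flat$. Its Poincaré series is therefore at most $(1+t)^rP_U$, and the map is an isomorphism. ∎

**5.2. Proof of Theorem 1.3 :** Suppose that the relations hold in $\mathcal E_G$. The presented algebra modulo $H^{>0}(Q)$ is $\mathcal E_E$, by Theorem 3.2. So it is spanned over $H^*(Q)$ by lifts of a basis of $\mathcal E_E$. By Lemma 2.4, these map to a basis of $\mathcal E_G$ over $H^*(Q)$. It remains to check the relations.

*The commutator relation.* Let $X,X',X''$ be the subgroups of order 2 of $F$. For a permutation $kG$-module $Y$, put $Y[X]=Y^X/\mathrm{tr}_1^XY$. There are natural exact sequences
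$$0\to\mathrm{tr}_1^XY\to Y^X\to Y[X]\to0,\qquad0\to Y[X]\to Y_X\to\mathrm{tr}_1^XY\to0.$$
For each $Y$, they are split sequences of permutation $k(G/X)$-modules.

Apply $M\in\mathsf M^c_k(G/X)$ and splice. This gives a 2-fold self extension, natural in $M$, of $\sigma M=M(\mathrm{tr}_1^X-)$. Here $\sigma$ is the exact inflation functor of [BS]. For $M=S$, we obtain the sequence defining $\gamma_X$. By naturality, $\gamma_X$ commutes with $\sigma(\mathcal E_{G/X})$.

Now $\mathrm{tr}_1^Xk[G/H]$ is $k[G/HX]$ if $H\cap X=1$, and is $0$ otherwise. Hence $\sigma S_{F/X}=S_{X'}\oplus S_{X''}$, and $\sigma$ sends $a_{F/X}$ and $b_{F/X}$ to $(a_{X'},a_{X''})$ and $(b_{X'},b_{X''})$. So $\sigma(\gamma_{F/X})=\gamma_{X'}+\gamma_{X''}$, as required.

*The linear relation.* We use a three-step filtration, as in [B, Lemma 12.2]. Let $\varphi\ne0$, let $\bar G=G/\ker\varphi$, and let $z$ generate $E/\ker\varphi$. Let $J$ be the augmentation ideal of $k\bar G$. Define a functor $M$ by
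$$M(1)=k\bar G/(z-1)J,\qquad M(X)=k\ \text{ if }|X|=2\text{ and }\varphi(X)\ne0,$$
with all other values zero. The transfer $M(1)\to M(X)$ is the augmentation, and the restriction sends $1$ to $z-1$.

On $M(1)$, the trace of such an $X$ is the augmentation times $z-1$, and the trace of any other nontrivial subgroup is zero. The remaining Mackey axioms hold because $z-1$ has augmentation zero and proper subgroups have even index.

The functor $M$ has a subfunctor $S$ generated by $z-1$, and a quotient $S$ given by the augmentation. The middle layer is $\hat J_Q\oplus\bigoplus_{\varphi(X)\ne0}S_X$, where $J_Q$ is the augmentation ideal of $kQ$. The product of the two extension classes of this filtration is zero.

The summand $S_X$ contributes $\gamma_X$ to this product. The summand $\hat J_Q$ contributes the standard extension
$$0\to k\to J/(z-1)J\to kQ\to k\to0,$$
which represents $q_\varphi$. Since $S\otimes kQ=\widehat{kQ}$, the map $H^*(Q)\to\mathcal E_G$ is the one induced by $V\mapsto\hat V$. Therefore $q_\varphi+\sum_{\varphi(X)\ne0}\gamma_X=0$. ∎

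## 6. A free quotient, infinite generation and growth

**6.1.** Let $G,P,E,W$ be as in Theorem 1.1. We first note that *if $p\nmid|W|$, then $E=\Omega_1(P)$ is central in $P$*. Indeed, $N_P(E)=C_P(E)$, and $E=\Omega_1(C_P(E))$ by maximality. So $N_P(E)$ is its own normalizer in $P$, and hence equals $P$.

Next, writing $\mathrm{Tr}_W=\sum_{w\in W}w$, we have
$$\mathrm{Tr}_W(U)\subseteq\mathrm{res}^G_E(\mathcal E_G)\subseteq\mathcal E_E^W.\tag{1}$$
To see the first inclusion, let $D$ be a Sylow $p$-subgroup of $C_G(E)$. Transfers to $E$ from proper subgroups vanish, by Theorem 3.2(3). Also, $E\le gDg^{-1}$ only if $g\in N_G(E)$. So the Mackey formula gives
$$\mathrm{res}^G_E\mathrm{tr}_D^G=|C_G(E):D|\ \mathrm{Tr}_W\,\mathrm{res}^D_E.$$
Now apply Proposition 4.2 to $D$.

**6.2.** For the rest of this section, $r$ is large. We construct an $\mathrm{Aut}(E)$-equivariant algebra map $\pi:\mathcal E_E\to\mathcal A$. The target is a free right module of finite rank over a tensor algebra $T=T(V)$, and $\pi(U)\subseteq T$. Write $E_k=E\otimes k$ and $E^*_k=E^*\otimes k$. We use the fact that a polynomial of degree less than $(p-1)m$ sums to zero over $\mathbb F_p^m$.

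(i) *Let $p$ be odd and $(p,r)\ne(3,2)$.* Put $V=V_1\oplus V_2$, with $V_1=\mathrm{Sym}^{p-1}E_k$ in degree 2 and $V_2=\mathrm{Sym}^{p-2}E_k$ in degree 3. Let $\tau_\varphi$ act on $T$ as the odd derivation which is differentiation along $\varphi$ on $V_1$ and is zero on $V_2$. These derivations square to zero, so we can form $\mathcal A=T\rtimes\Lambda(E_k^*)$. Put
$$\pi(\tau_\varphi)=\tau_\varphi,\qquad\pi(\gamma_x)=x^{p-1},\qquad\text{so that }\pi(\delta_x)=-x^{p-2}.$$
The relations of Theorem 3.2 hold because $\sum_{x\in F}x^{p-1}=0$ and $\sum_{\varphi(x)=1}x^{p-2}=0$. For $p=3$ we also use $\sum_{\varphi(x)=1}x^2=0$, which holds since $r\ge3$.

(ii) *Let $p=2$.* Put $V=V_1=E_k$ in degree 2, $\mathcal A=T$ and $\pi(\gamma_x)=x$. The relations hold since $r\ge3$.

(iii) *Let $(p,r)=(3,2)$.* By Theorem 3.2, $\gamma_E$ is central, and $\gamma_X=\tau_\varphi^2+\gamma_E$ when $X=\ker\varphi$. Comparing Poincaré series gives
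$$\mathcal E_E=k[\gamma_E]\otimes T(E_k^*).\tag{2}$$
Put $V=V_1=E^*_k$ in degree 1 and $\mathcal A=T$. Let $\pi$ be the quotient by $\gamma_E$.

In all cases the $\pi(\gamma_X)$ are pairwise non-proportional pure tensors, and the $\pi(\delta_x)$ are nonzero. In cases (i) and (ii), the $\pi(\gamma_X)$ span $V_1$.

Let $W_0=W\cap\mathbb F_p^\times$, a central $p'$-subgroup of $W$. A scalar $\lambda$ fixes $\gamma_x$, and multiplies $\tau_\varphi$ and $\delta_x$ by $\lambda^{-1}$. Sums over $W/W_0$ refer to a set of representatives.

**6.3. Lemma :** *Let $u_0=(\prod_X\gamma_X)^{|W|}$, for a fixed order of the factors. Let $u$ be $u_0$ times a monomial in the $\gamma$'s and $\delta$'s. Then the $\pi(wu)$, for $w\in W/W_0$, are linearly independent.*

**Proof :** Only scalars fix every $X$. So the tensors $\pi(w\prod\gamma_X)$ are pairwise non-proportional. Their $|W|$-th tensor powers are therefore linearly independent. Tensoring these on the right with nonzero elements preserves independence. ∎

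**6.4. Proposition :** *If $r$ is large, $W\ne1$, and case (d) of Theorem 1.1 does not hold, then $\mathcal E_G$ is not finitely generated.*

**Proof :** Suppose otherwise. Then the right ideal $I$ of $\mathcal A$ generated by $\pi\,\mathrm{res}^G_E(\mathcal E_G^{>0})$ is finitely generated. So it is generated as a right $T$-module in degrees less than some $d$.

**First step.** *We show that $\pi(U^n)\subseteq I$ for $n\ge d$.* A homogeneous element of $I$ of degree at least $d$ lies in $IV$, and $\mathcal AV=\mathcal A\otimes V$. So applying a homogeneous linear form to its last letter gives an element of $I$.

Let $y\in U$ be a monomial of degree at least $d$. Choose $u=u_0\delta_x^j$ such that $yu$ is fixed by $W_0$. By (1),
$$\sum_{w\in W/W_0}\pi(wy)\,\pi(wu)\in I.$$
The $\pi(wu)$ are linearly independent, and lie in a single tensor product of homogeneous components of $V$. Removing these letters by linear forms gives $\pi(y)\in I$.

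We now contradict this. By (1), $I$ lies in the right ideal generated by the images of the $W$-invariants of positive degree.

**Second step.** *Suppose that $W\ne W_0$.* Some $w\in W$ moves a subgroup $X$, so it is not scalar on $V_1$. Replacing $w$ by a power, we may assume that it is either unipotent or semisimple on $V_1$.

We choose nonzero linear forms $f_1,f_2,\dots:V_1\to\bar k$ such that each $f_1\otimes\dots\otimes f_i$ kills $(V_1^{\otimes i})^w$.

- If $w$ is unipotent, take $f_1$ of the form $f\circ(w-1)$, and take the other $f_i$ invariant under $w$.
- If $w$ is semisimple, it has two distinct eigenvalues. So we can take eigenforms whose eigenvalues have all partial products different from 1.

Compose $f_1\otimes\dots\otimes f_{2n}$ with the equivariant algebra projection $\mathcal A\to T(V_1)$. The resulting form kills $I$.

However, it does not kill $\pi(U)$. In cases (i) and (ii), this is because the $\pi(\gamma_X)$ span $V_1$. In case (iii), each $f_i$ vanishes on at most one of the four lines of $E^*$, so $f_{2i-1}\otimes f_{2i}$ is nonzero on some $\tau_\varphi^2$. For big $n$, this contradicts the first step.

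**Third step.** *Suppose that $W=W_0$.* Then $p$ is odd. An invariant monomial in the $\tau$'s, $\gamma$'s and $\delta$'s is either a product of $\gamma$'s or has at least two odd factors.

In case (i), grade $\mathcal A$ by giving weight 0 to $V_1$, and weight 1 to $V_2$ and $E_k^*$. Then $I\subseteq V_1\mathcal A+\mathcal A^{(\ge2)}$, where the last term is the part of weight at least 2. Since $\mathcal A$ is free as a left $T$-module, this ideal contains no $\pi(\delta_x\gamma_x^n)$. This is a contradiction.

In case (iii), we have $W=\{\pm1\}$ and $P\ne E$. By 6.1 and Corollary 4.3, $\mathrm{res}^G_E(\mathcal E_G)\subseteq U+\tau_1U$. Let $T^{(\ge2)}$ be the span of the words containing $\tau_1$ at least twice. Every word occurring in some $\pi(\delta_x)$ contains $\tau_1$, and $\pi(\gamma_x)$ is a combination of $\tau_1^2$, $[\tau_1,\tau_2]$ and $\tau_2^2$. Hence
$$I\subseteq\tau_2^2T+[\tau_1,\tau_2]T+T^{(\ge2)}.$$
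Consider the linear form with value $1$ on $\tau_1\tau_2^{2n+2}$, value $-1$ on $\tau_2\tau_1\tau_2^{2n+1}$, and value $0$ on all other words. It kills the right hand side. It does not kill $[\tau_1,\tau_2^2]\tau_2^{2n}\in\pi(U)$. This is again a contradiction. ∎

**6.5. Proof of Theorem 1.4 :** By the Poincaré series of Section 3, elementary abelian groups of rank at most $r$ satisfy the upper bound. Also, $\dim U^n$ is asymptotic to a positive multiple of $\omega_r^n$ as $n$ runs over the even integers.

If a $p$-group $H$ is not elementary abelian, Lemma 2.2 gives
$$\dim\mathcal E_H^n\le\sum_j\dim(L_H)_j\cdot\max_{K<H}\dim\mathcal E_K^{n-j}.$$
Since $\omega_r>1$, the upper bound follows by induction for all $p$-groups of rank at most $r$. It then holds for $\mathcal E_G\subseteq\mathcal E_P$.

For the lower bound, note that the relations of Theorem 3.2 involve only generators, graded commutators and squares of odd elements. So $g\mapsto\pi(g)\otimes1+1\otimes g$, for each generator $g$, defines an equivariant algebra map $\Delta:\mathcal E_E\to\mathcal A\otimes\mathcal E_E$. It satisfies $\Delta(U)\subseteq T\otimes U$. For homogeneous $0\ne v\in U$, let $v^{\rm top}$ be the nonzero component of $\Delta v$ of highest degree in the first factor.

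Let $u$ be as in Lemma 6.3, and suppose that $uv$ is fixed by $W_0$. The top component of $\Delta(\mathrm{Tr}_W(uv))$ is
$$|W_0|\sum_{w\in W/W_0}(\pi(wu)\otimes1)\cdot w(v^{\rm top}).$$
This is nonzero, because $T$ is free and the $\pi(wu)$ are independent. Hence $\mathrm{Tr}_W(uv)\ne0$.

For even $n$, some $W_0$-eigenspace of $U^n$ has dimension at least $\dim U^n/p$. It is spanned by monomials with an even number of factors $\delta$. So, for some $0\le j<p$, the element $u=u_0\delta_x^{2j}\gamma_x^{3(p-j)}$ has the inverse character. (Take $u=u_0$ if $p=2$.) The degree $m$ of $u$ is even and independent of $j$. The map $v\mapsto\mathrm{Tr}_W(uv)$ is injective on this eigenspace, so (1) gives $\dim\mathcal E_G^{n+m}\ge\dim U^n/p$. ∎

**6.6. Corollary :** *Suppose that the sectional $p$-rank $s$ of $G$ is large. Then $\dim\mathrm{Ext}^n(M,M')=O(\omega_s^n)$ for all finitely generated $M,M'\in\mathsf M^c_k(G)$, and $\omega_s$ cannot be lowered.*

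**Proof :** We follow the reductions of [B]. Restriction to $P$ is injective on Ext groups, so it suffices to prove the bound for $p$-groups of sectional rank at most $s$. We argue by induction on the order.

Suppose that the bound holds for $(S,M')$. We prove it for $(S_K,M')$ by induction on $|K|$. If $K$ is not normal, $S_K$ is induced from a proper subgroup, and adjunction applies. If $1\ne K\trianglelefteq G$, the composition factors of $\iota S_1^{G/K}$ are $S_K$, once, and functors $S_{K'}$ with $K'<K$. Moreover $\mathrm{Ext}^*(\iota S_1^{G/K},M')$ is an Ext group for $G/K$. This gives the bound for $(S_K,M')$, and hence for $(M,M')$ for all $M$.

By 6.5 we may take $M'=S$. Duality then gives the bound for all pairs $(S,M')$, and hence for all pairs.

For sharpness, let $H/N$ be an elementary abelian section of rank $s$, and let $M=\mathrm{Ind}_H^G\iota S_1^{H/N}$. Then $\mathrm{Ext}^*(M,M)$ contains $\mathcal E_{H/N}$ as a direct summand. ∎

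## 7. Groups of 2-rank two

In this section $p=2$. By Theorem 3.2, a four-group $V$ has $\mathcal E_V=k[\gamma]$, and its three classes $\gamma_X$ all equal $\gamma$. Polynomial growth for dihedral groups is proved in [B]; we need the following precise form.

**7.1. Lemma :** *If $D$ is a dihedral 2-group, restriction from $\mathcal E_D$ to any four-subgroup is an isomorphism.*

**Proof :** Let $|D|\ge8$, and let $H_1,H_2$ be the noncyclic maximal subgroups. Choose $X_i\le H_i$ of order 2, noncentral in $D$, and put $V_i=C_D(X_i)$. By induction, $\mathcal E_{H_i}\cong\mathcal E_{V_i}$ by restriction. Put
$$\epsilon_i(n)=\dim\mathrm{Coker}(\mathcal E_D^n\to\mathcal E_{H_i}^n)+\dim\mathrm{Ker}(\mathcal E_D^{n+1}\to\mathcal E_{H_i}^{n+1}).$$
Let $M$ be the kernel of $\mathrm{Ind}_{H_1}^DS\to S$. Then $\dim\mathrm{Ext}^n(M,S)=\epsilon_1(n)$.

The nontrivial subgroups meeting $H_1$ trivially are the conjugates of $X_2$. So there is an exact sequence
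$$0\to S\to M\to\mathrm{Ind}_{V_2}^DS_{X_2}\to0,$$
whose class is adjoint to $b_{X_2}$. By 3.1, its connecting map is the restriction $\mathcal E_D\to\mathcal E_{V_2}$. Hence $\dim\mathrm{Ext}^n(M,S)=\epsilon_2(n-1)$.

Thus $\epsilon_1(n)=\epsilon_2(n-1)$, and symmetrically $\epsilon_2(n)=\epsilon_1(n-1)$. Both functions vanish for $n\le-2$, so they vanish identically. ∎

Let $\Pi=D_8\circ C_4$, of order 16. It has three four-subgroups $V_1,V_2,V_3$, all normal, which meet in a subgroup $Z$ of order 2. Its maximal subgroups are isomorphic to $D_8$, $Q_8$ or $C_4\times C_2$.

**7.2. Lemma :** *If $P$ is a 2-group of rank 2 whose involutions do not generate a dihedral group, then $P$ contains a copy of $\Pi$.*

**Proof :** The group $P$ is neither dihedral nor semidihedral. So it has a normal four-subgroup $V$ [Go, Theorem 5.4.10]. Take an involution $t\notin V$. It does not centralize $V$, so $D=V\langle t\rangle\cong D_8$ and $C_P(t)=\langle t\rangle\times C_P(D)$.

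The only involution of $C_P(D)$ is the central involution of $D$. A 2-group with a self-centralizing four-subgroup is dihedral or semidihedral [H, III.14.23 and III.11.9], so $|C_P(D)|>2$. An element of order 4 of $C_P(D)$ generates $\Pi$ together with $D$. ∎

**7.3. A Mayer–Vietoris sequence.** Let $H$ be a finite group of 2-rank at most 2, with a central subgroup $Z$ of order 2. Every four-subgroup $V$ contains $Z$. Put $L=L(H/Z)$ and $\Omega=\bigsqcup_VH/V$. Let $L'=\bigoplus_VL'_V$, where $L'_V$ is the chain complex of tuples of points of $\Omega^V$. Each $L'_V$ is a free resolution of $k$ over $N_H(V)/V$.

The complex $\tilde L\otimes\tilde L'$ is contractible over $Z$, since $\tilde L$ is. It is also contractible over each $V$. Indeed, $\tilde L'_V$ is contractible over $V$, the quotient $\tilde L'/\tilde L'_V$ is free over $V/Z$, and $\tilde L$ is acyclic. By Lemma 2.2, the augmentation
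$$\mathrm{Cone}(L\otimes L'\to L\oplus L')\to k\tag{3}$$
becomes a quasi-isomorphism after applying $S\otimes-$.

Since $\mathcal E_Z=k$, the functor $\mathcal E_H(-)$ agrees with the cohomology of $\mathrm{Hom}_H(-,k)$ on complexes of free $k(H/Z)$-modules. We obtain a long exact sequence
$$\cdots\to\mathcal E_H^n\to H^n(H/Z)\oplus\mathcal E_H^n(L')\to\Big(\bigoplus_VH^n(N_H(V)/Z)\Big)^H\xrightarrow{\ \kappa\ }\mathcal E_H^{n+1}\to\cdots,$$
which is natural for restriction to subgroups containing $Z$. Let $\mathcal M_H$ be the image of $\kappa$. We record three properties.

- *$\mathcal M_H$ is central.* Its elements are obtained by applying $S\otimes-$ to (3) and to a chain map of permutation modules. Such morphisms are natural in $S$.
- *$u\,\kappa(f)=\kappa(\theta(u)f)$ for $u\in\mathcal E_H$, where $\theta:\mathcal E_H\to H^*(H/Z)$ is as in 2.3.* This holds because a cocycle $L\otimes L'\to k[n]$ lifts to a chain map into $L[n]$. In particular $\mathcal M_H^2=0$.
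- *$\mathcal M_H=0$ if $H\cong D_8$, or if $H$ is a 2-group with at most one four-subgroup.* If there is no four-subgroup, the source of $\kappa$ is zero. Otherwise $\mathcal E_H\to\mathcal E_H(L')$ is injective, by Lemma 7.1 or by 2.3.

**7.4. The algebra $\mathcal E_\Pi$.** Put $\gamma=\gamma_Z$ and $\Sigma=H^*(\Pi/Z)=k[a,b,c]$. The quadratic form $q=\theta(\gamma)$ is determined by its values at the seven subgroups of order 2 of $\Pi/Z$.

Its value at each $C_4/Z$ is 1, by Theorem 1.3. Its value at $V_j/Z$ is 0. Indeed, in $\mathcal E_{V_j}$ we have $\gamma=\gamma_X$ with $X\ne Z$, and $\gamma_X$ factors through $S_X$, which restricts to zero on $Z$. So $q=ab+c^2$ in suitable coordinates.

We identify $\Sigma/(q)$ with $k[\xi^2,\eta^2,\xi\eta]$, and write $\bar f$ for the image of $f\in\Sigma$. The three points $V_j/Z$ of the conic are the zeros of the forms $\lambda_j=\xi,\ \eta,\ \xi+\eta$. The subspace $H^1(\Pi/V_j)$ maps onto $\lambda_j\cdot\langle\xi,\eta\rangle$.

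By Lemma 2.4, $\mathcal E_\Pi(L'_{V_j})$ is free over $H^*(\Pi/V_j)$ on the powers of $\gamma$. It therefore maps isomorphically onto the subalgebra $B_j=H^*(\Pi/V_j)[q]$ of $\Sigma$. We have $B_j\cap q\Sigma=qB_j$. If $f\in B_j$ has degree $n$, then $\bar f$ is a binary form of degree $2n$ divisible by $\lambda_j^n$.

If $f\in B_1\cap B_2\cap B_3$ has degree $n>0$, it follows that $\bar f=0$. By induction, $B_1\cap B_2\cap B_3=k[q]$. The sequence of 7.3 now gives
$$\mathcal E_\Pi=k[\gamma]\oplus\mathcal M_\Pi,\qquad\mathcal M_\Pi\cong(\Sigma\oplus\Sigma\oplus\Sigma)\big/\big(\Sigma\cdot(1,1,1)+(B_1\oplus B_2\oplus B_3)\big).$$
Here $\gamma$ acts on $\mathcal M_\Pi$ as $q$. Consequently
$$(\mathcal E_\Pi^{>0})^2\cap\mathcal M_\Pi=\gamma\mathcal M_\Pi.\tag{4}$$

**7.5. Proposition :** *If $G$ has 2-rank 2 and contains $\Pi$, then $\mathcal E_G$ is not finitely generated.*

**Proof :** Put $H=C_G(Z)$. We first show that
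$$\mathrm{res}^G_\Pi\mathrm{tr}_H^Gu=\mathrm{res}^H_\Pi u\qquad(u\in\mathcal M_H).$$
If $\Pi\le gHg^{-1}$, then $gZg^{-1}$ centralizes each $V_j$, hence lies in each $V_j$. So $gZg^{-1}=Z$ and $g\in H$. Every other term of the Mackey formula involves the restriction of $u$ to a subgroup $K\le H$ isomorphic to a proper subgroup of $\Pi$. Then $KZ$ is $D_8$ or has at most one four-subgroup, so this restriction vanishes by 7.3.

By (4), it now suffices to find elements of $\mathcal M_H$ of arbitrarily big degree whose restrictions to $\Pi$ lie outside $\gamma\mathcal M_\Pi$. Their transfers will be indecomposable in $\mathcal E_G$.

For a group $A$ of even order, let $\mathsf w(A)$ be the Stiefel–Whitney class of degree $|A|/2$ of the regular representation. Its restriction to every subgroup of order 2 is nonzero. For $V$ conjugate to $V_1$ in $H$, put
$$f_V=\mathsf w(N_H(V)/Z)\cdot\mathrm{Inf}\,\mathsf w(N_H(V)/V)^m,$$
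and put $f_V=0$ for the other four-subgroups. Let $e\ge1$ be the degree of the first factor, and let $n$ be the total degree. Choose $m$ so big that $n>3e$.

The restriction of $\kappa((f_V))$ to $\Pi$ is $\kappa(f_1,f_2,f_3)$, where $f_j$ is the restriction of $f_{V_j}$. Each $\bar f_j$ is divisible by $\lambda_j^{n-e}$.

Moreover, $\bar f_1$ is not divisible by $\lambda_1^{n-e+1}$. Indeed, its first factor does not vanish at $V_1/Z$. Its second factor is $\lambda_1^{n-e}$ times a binary form with no zero over $\mathbb F_2$.

Suppose that $\kappa(f_1,f_2,f_3)\in\gamma\mathcal M_\Pi$. By 7.4, there is $g\in\Sigma$ of degree $n$ with $\bar g\equiv\bar f_j\pmod{\lambda_j^n}$ for all $j$. Then $\bar g$ has degree $2n$ and is divisible by $(\lambda_1\lambda_2\lambda_3)^{n-e}$. Since $n>3e$, we get $\bar g=0$. So $\lambda_1^n$ divides $\bar f_1$, a contradiction. ∎

## 8. Finite presentation of $\mathcal E_G$

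**8.1. Proof of Theorem 1.1 :** In case (a), 6.1 shows that $E=\Omega_1(P)$ is central in $P$. It is therefore weakly closed in $P$, and Burnside's argument shows that $N_G(E)=C_G(E)$ controls fusion in $P$. By stable elements, $\mathcal E_G\cong\mathcal E_{C_G(E)}$. This algebra is finitely presented by Proposition 4.2.

In cases (b) and (c), the algebra $\mathcal E_P$ is commutative and Noetherian. For cyclic $P$, this follows from Theorems 1.2 and 1.3. In case (c), put $D=\Omega_1(P)$ and choose $Z\le Z(P)$ of order 2. Lemmas 7.1 and 2.4 then give $\mathcal E_P=H^*(P/D)[\gamma_Z]$.

Since $\mathcal E_G$ is a module direct summand of $\mathcal E_P$, every ideal $I$ of $\mathcal E_G$ satisfies $I\mathcal E_P\cap\mathcal E_G=I$. So in these two cases $\mathcal E_G$ is a commutative Noetherian connected graded algebra, and is finitely presented.

In case (d), formula (2) gives
$$\mathcal E_G=\mathcal E_E^W=k[\gamma_E]\otimes T(E_k^*\otimes E_k^*),$$
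which is finitely presented.

Conversely, suppose that none of (a)–(d) holds. Then $r\ge2$, since $r=1$ implies (b) for odd $p$ and (a) for $p=2$. If $r$ is large, Proposition 6.4 shows that $\mathcal E_G$ is not finitely generated. Otherwise $p=r=2$, and Lemma 7.2 and Proposition 7.5 give the same conclusion. ∎

## References

Statement numbers in [B] and [BS] refer to the arXiv versions.

[BG] P. Balmer and M. Gallauer, *The geometry of permutation modules*, arXiv:2307.04398.

[B] S. Bouc, *Complexity and cohomology of cohomological Mackey functors*, Adv. Math. 221 (2009); arXiv:0901.3090.

[BS] S. Bouc and R. Stancu, *The extension algebra of some cohomological Mackey functors*, Adv. Math. 283 (2015); arXiv:1010.1346.

[DF] W. Dicks and E. Formanek, *Poincaré series and a problem of S. Montgomery*, Linear and Multilinear Algebra 12 (1982).

[E] L. Evens, *The cohomology ring of a finite group*, Trans. Amer. Math. Soc. 101 (1961).

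[Go] D. Gorenstein, *Finite Groups*, Harper and Row, 1968.

[GM] J. F. Grevstad and C. May, *Equivariant $H\underline{\mathbb F}_p$-modules are wild*, arXiv:2509.17604.

[H] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[K] V. K. Kharchenko, *Noncommutative invariants of finite groups and Noetherian varieties*, J. Pure Appl. Algebra 31 (1984).

[Q] D. Quillen, *The spectrum of an equivariant cohomology ring I, II*, Ann. of Math. 94 (1971).

[TW] J. Thévenaz and P. Webb, *The structure of Mackey functors*, Trans. Amer. Math. Soc. 347 (1995).

[Y] T. Yoshida, *On G-functors II: Hecke operators and G-functors*, J. Math. Soc. Japan 35 (1983).
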